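\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\a{{\bf a}}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\e{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The closure of the Leray--Lions operators]{The closure of the class of Leray--Lions operators with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the limits of Leray--Lions operators with Neumann boundary conditions in dimension $N\ge3$, with no uniform bound on the structure constants. We do the same for convex energies and for weighted $p$-Laplacians, both local and nonlocal. This extends to nonlinear problems the closure theorem of Camar-Eddine and Seppecher. Every limit is completely accretive, but complete accretivity does not characterize the limits.
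\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and preliminaries}

A Leray--Lions operator in a bounded domain $\Omega\subset\R^N$ has the form $-\dive\a(x,\nabla u)$, where the field $\a$ is monotone, coercive and of growth $p-1$. Its nonlocal relative, in which the gradient is replaced by the differences $u(y)-u(x)$, makes sense on a measure space. The basic examples are the weighted $p$-Laplacians. Precise definitions are given in Section~\ref{secLL}.

Our purpose is to find all the evolution problems $u_t+\A u\ni0$ which are limits, as $k\to\infty$, of problems like
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=\dive\a_k(x,\nabla u), & x\in\Omega,\ t>0,\\[4pt]
\a_k(x,\nabla u)\cdot{\bf n}=0, & x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
In physical terms, we ask which effective laws can be produced by mixing nonlinear conductors of arbitrary contrast.

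Under uniform structure conditions the limit is again a monotone operator in divergence form (see \cite{CDD}). For high contrast, nonlocal terms appear; see, for instance, the fibered media of Bellieud and Bouchitt\'e \cite{BB}. The linear symmetric case is well understood. Mosco \cite{Mosco} showed that limits of the energies $\int_\Omega w_k|\nabla u|^2$ are Dirichlet forms. Camar-Eddine and Seppecher \cite{CS} then proved that, in dimension three, every Dirichlet form which vanishes on the constants is such a limit. Behind this theory lies the Beurling--Deny formula, which reduces the nonlocal part of a Dirichlet form to interactions between pairs of points.

This reduction is lost for $p\ne2$. Braides and Dal Maso \cite{BDM} showed that limits of functionals containing a term $\iint|u(y)-u(x)|^p\,d\mu_k$ may contain the term
\begin{equation}\label{bdm}
\min_{r\in\R}\int_\Omega|u(x)-r|^p\,dx,
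\end{equation}
and that the representation by double integrals then fails. Some necessary conditions are known. Limits of \eqref{model} are completely accretive in the sense of B\'enilan and Crandall \cite{BC}, and limit energies are nonlinear Dirichlet forms in the sense of Cipriani and Grillo \cite{CG}. For $p$-homogeneous energies, Kajino and Shimizu \cite{KS} introduced a generalized $p$-contraction property, which is stable under $\Gamma$-convergence. As far as we know, the closure has not been determined for weighted $p$-Laplacians with $p\neq2$, for convex energies, or for monotone operators.

We determine it in all three cases. Our starting point is the treatment of Neumann conditions by Maz\'on, Solera and Toledo \cite{MST}. They regard the condition as a stationary equation on a nonlocal boundary and let the operator act on functions defined in $\Omega$ alone. An integration by parts shows that this operator is completely accretive, whatever the boundary may be. From this point of view, \eqref{bdm} is the energy of a Neumann problem whose boundary is one point. The same integration by parts can be applied to $n$ solutions at once, and it gives inequalities
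\begin{equation}\label{star}
\sum_{i=1}^n\int_\Omega v_i\,F_i(u_1,\dots,u_n)\,d\nu\ge0\qquad\hbox{for all }(u_1,v_1),\dots,(u_n,v_n)\in\A,
\end{equation}
for suitable fields $F:\R^n\to\R^n$. We prove in Theorem~\ref{main} that these inequalities are the only constraints. For $N\ge3$, a maximal monotone operator $\A$ with $0\in\A0$ is a limit of
\begin{enumerate}
\item Leray--Lions operators if, and only if, \eqref{star} holds for every completely accretive gradient field $F$;
\item variational Leray--Lions operators if, and only if, it holds for every completely accretive $F$;
\item weighted $p$-Laplacians if, and only if, it holds for every $F$ which is accretive for the $\ell^p$ norm.
\end{enumerate}
Here $n$ is arbitrary and $F$ is bounded and Lipschitz. Statements (2) and (3) also hold for nonlocal operators. Theorem~\ref{energies} gives their counterparts for energies. For example, a lower semicontinuous $\E\ge0$ with $\E(0)=0$ is a $\Gamma$-limit of weighted $p$-energies exactly when
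$$\sum_{i=1}^n\E\big(T_i(u_1,\dots,u_n)\big)\le\sum_{i=1}^n\E(u_i)$$
for all the nonexpansive maps $T$ of $(\R^n,\ell^p)$. In Theorems~\ref{ex1} and~\ref{ex2} we see that complete accretivity cannot replace \eqref{star}.

The main step is Lemma~\ref{network}. It builds, from $n$ solutions, a Neumann problem on a finite network whose nodes lie in the space $\R^n$ of their values. Allowing small nonhomogeneous Neumann data is what makes the multipliers in the separation argument bounded. Related dualities are known for Lipschitz extensions and vertex sparsifiers \cite{Ball,MM} and for valued constraints \cite{CCJ}. The use of thin wires in three dimensions comes from \cite{CS}, and the combinatorial core of our counterexamples is due to \v Zivn\'y, Cohen and Jeavons \cite{ZCJ}. We do not treat local operators in the plane, nor the smaller closure obtained by imposing uniform coercivity, which is the setting of \cite{BDM}.

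\subsection{Local and nonlocal Leray--Lions operators}\label{secLL}
We fix $1<p<\infty$ and use a common notation for two settings.

\begin{assumption}\label{as}
One of the following holds.
\begin{itemize}
\item[(L)] $\Omega\subset\R^N$, $N\ge3$, is a bounded connected open set, $\nu$ is the Lebesgue measure, $(Z,\omega)=(\Omega,\nu)$, $d=N$, and $\nabla$ is the distributional gradient.
\item[(NL)] $\Omega$ is a Polish space with an atomless Borel probability measure $\nu$, $(Z,\omega)=(\Omega\times\Omega,\frac12\nu\otimes\nu)$, $d=1$, and $\nabla u(x,y)=u(y)-u(x)$.
\end{itemize}
\end{assumption}

In the language of \cite{MST}, (NL) corresponds to the random walk $m_x=\nu$. The space
$$V:=\{u\in L^2(\Omega,\nu):\nabla u\in L^p(Z,\omega;\R^d)\}$$
is reflexive. In both settings, if $u\in V$ and $q:\R\to\R$ is nondecreasing with Lipschitz constant $K$, then $q(u)\in V$ and
\begin{equation}\label{chain}
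\nabla q(u)=\vartheta\,\nabla u\quad\hbox{for some measurable }\vartheta:Z\to[0,K].
\end{equation}

\begin{definition}
A {\it Leray--Lions field} is a Carath\'eodory function $\a:Z\times\R^d\to\R^d$, strictly monotone in the second variable, such that
$$|\a(\cdot,\xi)|\le C(1+|\xi|^{p-1})\quad\hbox{and}\quad\a(\cdot,\xi)\cdot\xi\ge c|\xi|^p$$
for some $c,C>0$. In (NL) we also require $\a(x,y,r)=-\a(y,x,-r)$. We distinguish three types.
\begin{itemize}
\item {\it Type 1}: an arbitrary Leray--Lions field. This type is considered only in (L).
\item {\it Type 2}: $\a=D_\xi j$, with $j(\cdot,0)=0$. In (NL) every field is of this type.
\item {\it Type 3}: $\a(\cdot,\xi)=w(\cdot)|\xi|^{p-2}\xi$, with $w$ scalar and $w,1/w$ positive and bounded.
\end{itemize}
The operator $\A_\a$ consists of the pairs $(u,v)\in V\times L^2(\Omega,\nu)$ such that
\begin{equation}\label{weak}
\int_Z\a(\cdot,\nabla u)\cdot\nabla\psi\,d\omega=\int_\Omega v\psi\,d\nu\qquad\hbox{for all }\psi\in V.
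\end{equation}
\end{definition}

We have $\a(\cdot,0)=0$, and $\A_\a$ is maximal monotone in $L^2(\Omega,\nu)$ by the Browder--Minty theorem. For types 2 and 3 it is the subdifferential of the convex, lower semicontinuous {\it energy} which equals $\int_Zj(\cdot,\nabla u)\,d\omega$ on $V$ and $+\infty$ elsewhere. Operators and energies inherit the type of their field.

\subsection{Complete accretivity and convergence of operators}
Let $\mathcal J$ be the set of convex functions $j:\R\to[0,\infty)$ with $j(0)=0$. Following \cite{BC}, a map $T$ between functions on a measure space is a {\it complete contraction} if
$$\int j(Tf-Tg)\le\int j(f-g)\qquad\hbox{for all }j\in\mathcal J.$$
An operator $\A$ is {\it completely accretive} if its resolvents $J_\lambda=(I+\lambda\A)^{-1}$ are complete contractions. We apply these notions to $\R^n$ by using the counting measure on $\{1,\dots,n\}$.

For maximal monotone operators in $L^2(\Omega,\nu)$, we say that $\A$ is the {\it limit} of $\A_k$ if $(I+\A_k)^{-1}f\to(I+\A)^{-1}f$ in $L^2(\Omega,\nu)$ for every $f$. In that case the solutions of $u_t+\A_ku\ni0$ converge, locally uniformly in time, as soon as their initial data do (see \cite{Brezis}).

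A functional $\E$ is the {\it $\Gamma$-limit} of $\E_k$ if $\liminf_k\E_k(u_k)\ge\E(u)$ whenever $u_k\to u$ in $L^2(\Omega,\nu)$, and every $u$ admits a sequence $u_k\to u$ with $\E_k(u_k)\to\E(u)$. It is the {\it Mosco limit} if the first condition also holds for weakly convergent sequences. We need the following case of a theorem of Attouch.

\begin{theorem}[{\cite[Theorem 3.66]{Attouch}}]\label{att}
Let $\E_k,\E:L^2(\Omega,\nu)\to[0,+\infty]$ be convex and lower semicontinuous, with $\E_k(0)=\E(0)=0$. Then $\E$ is the Mosco limit of $\E_k$ if, and only if, $\partial\E$ is the limit of $\partial\E_k$.
\end{theorem}

\section{The closure problem for operators of Leray--Lions type}

We first derive the inequalities \eqref{star}. We then pass from these inequalities to finite networks, and from networks to Leray--Lions operators. The type is always denoted by $\tau\in\{1,2,3\}$. For $z\in\R^n$ we write $\|z\|=\sum_i|z_i|$ and, given $g:\R\to\R$, $g(z)=(g(z_1),\dots,g(z_n))$.

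\subsection{Test fields}
Let $\G_1=\G_2$ be the set of bounded, continuous, nondecreasing functions $g:\R\to\R$ with $g(0)=0$, and let $\G_3:=\{c|r|^{p-2}r:c\ge0\}$.

\begin{definition}
$\F_\tau^n$ is the set of bounded Lipschitz maps $F:\R^n\to\R^n$ such that
\begin{equation}\label{two}
g(z'-z)\cdot\big(F(z')-F(z)\big)\ge0\qquad\hbox{for all }z,z'\in\R^n,\ g\in\G_\tau,
\end{equation}
and which, in the case $\tau=1$, are also cyclically monotone:
\begin{equation}\label{cyc}
\sum_{l=1}^sF(z^l)\cdot(z^l-z^{l-1})\ge0\qquad\hbox{for all }z^0,z^1,\dots,z^s=z^0\hbox{ in }\R^n.
\end{equation}
An operator $\A$ {\it satisfies $(C_\tau)$} if \eqref{star} holds for all $n\ge1$ and all $F\in\F_\tau^n$.
\end{definition}

Condition \eqref{two} is the usual criterion for complete accretivity if $\tau=1,2$, and for accretivity in $\ell^p$ if $\tau=3$. Both \eqref{two} and \eqref{cyc} are preserved by averaging translates of $F$. Hence every $F\in\F_\tau^n$ is a uniform limit of smooth elements of $\F_\tau^n$.

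We call a square matrix {\it admissible} if its off-diagonal entries are nonpositive and its row and column sums are nonnegative. We call it {\it doubly substochastic} if its entries are nonnegative and its row and column sums are at most $1$. If $P$ is doubly substochastic and $j:\R^d\to[0,\infty)$ is convex with $j(0)=0$, then
\begin{equation}\label{jensen}
\sum_ij\Big(\sum_lP_{il}\xi_l\Big)\le\sum_{i,l}P_{il}\,j(\xi_l)\le\sum_lj(\xi_l).
\end{equation}
If $H$ is admissible, then $I-tH$ is doubly substochastic for small $t>0$. For $j$ of class $C^1$, differentiating \eqref{jensen} at $t=0$ gives
\begin{equation}\label{djensen}
\sum_{i,l}H_{il}\,Dj(\xi_i)\cdot\xi_l\ge0.
\end{equation}

\begin{lemma}\label{matrix}
Let $F$ be bounded, Lipschitz and of class $C^1$. Then $F\in\F_2^n$ if, and only if, $DF$ is everywhere admissible, and $F\in\F_1^n$ if, and only if, $DF$ is everywhere admissible and symmetric.
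\end{lemma}

\begin{proof}
Let $F\in\F_2^n$ and $H=DF(z)$. Apply \eqref{two} to $z'=z+tr$ and $g(\cdot/t)$, and let $t\downarrow0$. This gives $g(r)\cdot Hr\ge0$ for all $r\in\R^n$ and $g\in\G_2$. Put ${\bf 1}=(1,\dots,1)$, and make the following choices with $t\downarrow0$.
\begin{itemize}
\item $r=te_i-e_l$, $i\neq l$, with $g=0$ on $(-\infty,0]$ and $g(t)=1$. This gives $H_{il}\le0$.
\item $r={\bf 1}+te_i$, with $g(1)=0$ and $g(1+t)=1$. This gives $\sum_lH_{il}\ge0$.
\item $r=e_l+t{\bf 1}$, with $g=1$ on $[t,\infty)$. This gives $\sum_iH_{il}\ge0$.
\end{itemize}
Conversely, if $DF$ is admissible, \eqref{two} follows by integrating \eqref{djensen}, with $j'=g$, along the segment $[z,z']$. Finally, the elements of $\F_2^n$ are monotone. A monotone $C^1$ field is cyclically monotone exactly when it is a gradient, by Rockafellar's theorem (see \cite{Brezis}).
\end{proof}

\begin{proposition}\label{necessary}
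Every limit of operators of type $\tau$ satisfies $(C_\tau)$.
\end{proposition}

\begin{proof}
Consider first $\A_\a$, with $\a$ of type $\tau$. We may assume that $F$ is smooth. Let $u=(u_1,\dots,u_n)$. By \eqref{weak}, the left hand side of \eqref{star} is the integral over $Z$ of
$$Q:=\sum_i\a(\cdot,\nabla u_i)\cdot\nabla F_i(u).$$
In (NL), $Q\ge0$ by \eqref{two}, since on any finite set $\a(x,y,\cdot)$ agrees with an element of $\G_\tau$.

In (L), put $H=DF(u)$, $\xi_i=\nabla u_i$ and $\a_i=\a(\cdot,\xi_i)$, so that $Q=\sum_{i,l}H_{il}\,\a_i\cdot\xi_l$. If $\tau=1$, Lemma~\ref{matrix} yields
$$Q=\frac12\sum_{i\ne l}(-H_{il})(\a_i-\a_l)\cdot(\xi_i-\xi_l)+\sum_i\Big(\sum_lH_{il}\Big)\a_i\cdot\xi_i\ge0.$$
If $\tau=2$, then $Q\ge0$ by \eqref{djensen}. If $\tau=3$, then \eqref{two} gives $\sum_{i,l}H_{il}|r_i|^{p-2}r_ir_l\ge0$ for all $r\in\R^n$. We take $r_i=\xi_i\cdot e$ and integrate over $e\in S^{N-1}$. The integral of $|\xi\cdot e|^{p-2}(\xi\cdot e)e$ is a fixed positive multiple of $|\xi|^{p-2}\xi$, so again $Q\ge0$.

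Now let $\A$ be the limit of such operators $\A_k$. Any $(u,v)\in\A$ is the strong limit of the pairs $(u^k,u+v-u^k)\in\A_k$, where $u^k=(I+\A_k)^{-1}(u+v)$. Thus \eqref{star} passes to the limit.
\end{proof}

\begin{remark}\label{resform}
Each $F\in\F_1^n$ is the gradient of a convex function $\Theta$. For maximal monotone $\A$, condition $(C_1)$ is equivalent to
\begin{equation}\label{multi}
\int_\Omega\Theta(J_\lambda f_1,\dots,J_\lambda f_n)\,d\nu\le\int_\Omega\Theta(f_1,\dots,f_n)\,d\nu
\end{equation}
for all such $\Theta$, all $\lambda>0$ and all $f_i\in L^2(\Omega,\nu)$. Indeed, \eqref{multi} says that $\int\Theta(u)\le\int\Theta(u+\lambda v)$ whenever $(u_i,v_i)\in\A$. This follows from \eqref{star} by convexity, and gives back \eqref{star} as $\lambda\downarrow0$. The choice $\Theta(z_1,z_2)=j(z_1-z_2)$ corresponds to complete accretivity.
\end{remark}

\subsection{Neumann problems on finite networks}
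We write $\delta_z$ for the characteristic function of a point $z\in\R^n$.

\begin{definition}
A {\it current of type $\tau$} is a function $\sigma:\R^n\to\R^n$ given as a finite sum of {\it edges}
$$(\delta_{z'}-\delta_z)\,g(z'-z),\qquad z\neq z',\quad g\in\G_\tau,$$
and, only if $\tau=1$, of {\it cycles}
$$\beta\sum_{l=1}^s\delta_{z^l}\,(z^l-z^{l-1}),\qquad\beta\ge0,\quad z^l\neq z^{l-1},\quad z^s=z^0.$$
The points occurring in these sums are the {\it nodes} of $\sigma$.
\end{definition}

Conditions \eqref{two} and \eqref{cyc} say precisely that $\sum_zF(z)\cdot\sigma(z)\ge0$ for every current $\sigma$ of type $\tau$.

\begin{lemma}\label{network}
Let $u,v\in L^1(\Omega,\nu;\R^n)$ satisfy $\int_\Omega F(u)\cdot v\,d\nu\ge0$ for all $F\in\F_\tau^n$, and let $\e>0$. Then there are a finite set $S\subset\R^n$, a measurable partition $\{\Omega_z\}_{z\in S}$ of $\Omega$, in which empty sets are allowed, and a current $\sigma$ of type $\tau$ with nodes in $S$, such that
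\begin{equation}\label{approx}
\sum_{z\in S}\int_{\Omega_z}\|u-z\|\,d\nu\le\e\qquad\hbox{and}\qquad\sum_{z\in S}\Big\|\sigma(z)-\int_{\Omega_z}v\,d\nu\Big\|\le\e.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1}. Fix $r>0$ with $nr\nu(\Omega)\le\e/2$. Consider the nested lattices $\Lambda_k=2^{-k}r\,\mathbb Z^n$ and the finite sets $Y_k=\Lambda_k\cap[0,r)^n$. Let $u^k$ be obtained by rounding each component of $u$ down to $2^{-k}r\,\mathbb Z$.

Since $\nu$ is atomless, Lyapunov's convexity theorem allows us to split each set $\{u^k=z\}$ into parts, indexed by $y\in Y_k$, over all of which $v$ has the same integral. Put $\tilde u^k=z+y$ on the part with index $y$. Then $\|\tilde u^k-u\|\le nr$. Define $\mu_k\in\ell^1(\Lambda_k;\R^n)$ by
$$\mu_k(z)=\int_{\{\tilde u^k=z\}}v\,d\nu.$$
For every bounded $F:\Lambda_k\to\R^n$ we have
\begin{equation}\label{aver}
\sum_{z\in\Lambda_k}F(z)\cdot\mu_k(z)=\int_\Omega\widetilde F(u^k)\cdot v\,d\nu,\qquad\hbox{where }\ \widetilde F(z):=\frac1{\#Y_k}\sum_{y\in Y_k}F(z+y).
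\end{equation}

\noindent{\bf Step 2}. Let $\mathcal K_k$ be the convex cone of the currents of type $\tau$ with nodes in $\Lambda_k$. We claim that, for some $k$, the $\ell^1$ distance from $\mu_k$ to $\mathcal K_k$ is less than $\e/2$.

Suppose not. By the Hahn--Banach theorem, for each $k$ there is $F^k:\Lambda_k\to[-1,1]^n$ which is nonnegative as a functional on $\mathcal K_k$ and satisfies
\begin{equation}\label{sep}
\sum_{z\in\Lambda_k}F^k(z)\cdot\mu_k(z)\le-\e/2.
\end{equation}
Thus $F^k$ satisfies \eqref{two} on $\Lambda_k$, and also \eqref{cyc} if $\tau=1$. The same holds for its average $\widetilde F^k$.

A shift by one lattice step replaces a fraction $2^{-k}$ of the points of $Y_k$. Consequently, each component of $\widetilde F^k$ is $(2/r)$-Lipschitz on $\Lambda_k$ with respect to $\|\cdot\|$. We extend these components to $\R^n$ with the same bound and Lipschitz constant. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a bounded Lipschitz map $F$.

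The defining inequalities of $\F_\tau^n$ hold for $F$ on the dense set $\bigcup_k\Lambda_k$, so $F\in\F_\tau^n$. On the other hand, \eqref{aver}, \eqref{sep} and dominated convergence give $\int_\Omega F(u)\cdot v\,d\nu\le-\e/2$. This contradicts the hypothesis.

\medskip
\noindent{\bf Step 3}. Take $k$ and $\sigma\in\mathcal K_k$ with $\sum_z\|\sigma(z)-\mu_k(z)\|\le\e/2$. Choose a finite set $S\subset\Lambda_k$ which contains $0$ and the nodes of $\sigma$, and is so large that
$$\int_{\{\tilde u^k\notin S\}}(\|u\|+\|v\|)\,d\nu\le\e/2.$$
Let $\Omega_z=\{\tilde u^k=z\}$ for $z\in S\setminus\{0\}$, and let $\Omega_0$ be the rest of $\Omega$. Then \eqref{approx} holds.
\end{proof}

\begin{remark}
For $\tau=2,3$, the component $\sigma_i$ is the result of applying a monotone graph operator, the same for all $i$, to the coordinate function $z\mapsto z_i$. The nodes with $\nu(\Omega_z)=0$ play the role of the nonlocal boundary in \cite{MST}. By \eqref{approx}, the $n$ coordinate functions satisfy on them a Neumann condition of Gunzburger--Lehoucq type, with data of total mass at most $\e$.
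\end{remark}

\subsection{From networks to Leray--Lions operators}
A {\it system of conductors} is a finite family $\{O_z\}_{z\in S}$ of disjoint subsets of $\Omega$ of positive measure, which in (L) are required to be open and connected. We put $O=\bigcup_zO_z$. We let $Z_0=O$ in (L), and $Z_0=\bigcup_zO_z\times O_z$ in (NL). Then $\nabla\psi=0$ a.e.\ in $Z_0$ if, and only if, $\psi$ is a.e.\ equal to a constant $\psi(z)$ on each $O_z$. We denote by $V_0$ the set of bounded $\psi\in V$ with this property.

Let $\a_0$ be a monotone Carath\'eodory field with $\a_0(\cdot,0)=0$ and $|\a_0(\cdot,\xi)|\le C(1+|\xi|^{p-1})$, satisfying the symmetry condition in (NL). For $\eta,M>0$,
\begin{equation}\label{field}
\a_{\eta,M}(\cdot,\xi):=(\eta+M\chi_{Z_0})|\xi|^{p-2}\xi+\a_0(\cdot,\xi)
\end{equation}
is a Leray--Lions field. The next $L^1$ estimate shows that the errors in \eqref{approx} are harmless, however large the network is.

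\begin{lemma}\label{stab}
Let $U\in V_0$ and $s:S\to\R$ satisfy
\begin{equation}\label{flux}
\int_Z\a_0(\cdot,\nabla U)\cdot\nabla\psi\,d\omega=\sum_{z\in S}s(z)\psi(z)\qquad\hbox{for all }\psi\in V_0.
\end{equation}
Let $f\in L^2(\Omega,\nu)$ and $u_{\eta,M}=(I+\A_{\a_{\eta,M}})^{-1}f$. Then
$$\limsup_{\eta\to0}\ \limsup_{M\to\infty}\|u_{\eta,M}-U\|_{L^1}\le\sum_{z\in S}\Big|s(z)-\int_{O_z}(f-U)\,d\nu\Big|+\int_{\Omega\setminus O}|f-U|\,d\nu.$$
\end{lemma}

\begin{proof}
Denote the right hand side by $\Delta$. Fix $\eta$ and write $u_M=u_{\eta,M}$. Testing the equation with $u_M$, we get
\begin{equation}\label{en}
\int_Z(\eta+M\chi_{Z_0})|\nabla u_M|^p\,d\omega\le\|f\|_{L^2}^2.
\end{equation}
Let $\psi_M=q(u_M-U)$, where $q(r)=\max\{-1,\min\{1,r/\sqrt\eta\}\}$. By \eqref{chain}, $\nabla\psi_M=\vartheta(\nabla u_M-\nabla U)$ with $0\le\vartheta\le1/\sqrt\eta$. We use the monotonicity of $\a_0$, the fact that $\nabla U=0$ in $Z_0$, and the inequality $|\xi|^{p-2}\xi\cdot(\xi-\zeta)\ge-|\zeta|^p$. They give
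$$\a_{\eta,M}(\cdot,\nabla u_M)\cdot\nabla\psi_M\ge\a_0(\cdot,\nabla U)\cdot\nabla\psi_M-\sqrt\eta\,|\nabla U|^p.$$
Since $rq(r)\ge|r|-\sqrt\eta$, testing the equation with $\psi_M$ yields
\begin{equation}\label{l1}
\begin{split}
\|u_M-U\|_{L^1}\le{}&\sqrt\eta\,\big(\nu(\Omega)+\|\nabla U\|_{L^p}^p\big)\\
&+\int_\Omega(f-U)\psi_M\,d\nu-\int_Z\a_0(\cdot,\nabla U)\cdot\nabla\psi_M\,d\omega.
\end{split}
\end{equation}
By \eqref{en}, $(\psi_M)$ is bounded in $V$ and $\nabla\psi_M\to0$ in $L^p(Z_0)$ as $M\to\infty$. Hence every weak limit point $\psi$ belongs to $V_0$ and satisfies $|\psi|\le1$. By \eqref{flux}, the upper limit of the second line of \eqref{l1} is at most $\Delta$. We conclude by letting $\eta\to0$.
\end{proof}

\begin{lemma}\label{real}
Let $S\subset\R^n$ be finite, let $\{\Omega_z\}_{z\in S}$ be a measurable partition of $\Omega$, let $\sigma$ be a current of type $\tau$ with nodes in $S$, and let $\delta>0$. Put $L=\max_{z\in S}\|z\|$. Then there are a system of conductors $\{O_z\}_{z\in S}$, functions $U_1,\dots,U_n\in V_0$ and a field $\a_0$ as above, such that:
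\begin{enumerate}
\item[(i)] the set $D=\bigcup_z(\Omega_z\setminus O_z)$ has measure less than $\delta$;
\item[(ii)] $U_i=z_i$ in $O_z$ and $|U_i|\le L$ in $\Omega$;
\item[(iii)] \eqref{flux} holds with $U=U_i$ and $s=\sigma_i$, for every $i$;
\item[(iv)] the fields \eqref{field} are of type $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (NL), take a set of positive measure less than $\delta$, remove it from the sets $\Omega_z$, and share it out among all $z\in S$ in parts of positive measure. This gives a partition $\{O_z\}$ satisfying (i), and (ii) defines $U_i$. To an edge of $\sigma$ with data $(z,z',g)$ we associate the field
$$\frac{g(r)\,\chi_{O_z\times O_{z'}}(x,y)-g(-r)\,\chi_{O_{z'}\times O_z}(x,y)}{\nu(O_z)\,\nu(O_{z'})}.$$
For $U=U_i$, it contributes $g(z'_i-z_i)(\psi(z')-\psi(z))$ to the left hand side of \eqref{flux}. So the sum $\a_0$ of these fields satisfies (iii) and (iv).

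In (L) we proceed in three steps.

\medskip
\noindent{\bf Step 1}. {\it The conductors.} For each $z\in S$ choose a nonempty finite family of closed cubes in $\Omega$, and assign these cubes to $z$. We take all the cubes pairwise disjoint. By the regularity of the Lebesgue measure, we can arrange that the parts of the sets $\Omega_z$ not covered by their own cubes have total measure less than $\delta$.

By a {\it link} $e=(z,z')$ we mean either an edge of $\sigma$ or a step $(z^{l-1},z^l)$ of one of its cycles, counted with repetitions. For each link choose a small box in $\Omega$, disjoint from the cubes and from the other boxes. In translated coordinates $(x_1,x')$, the box is $[-\ell,2\ell]\times[0,\ell]^{N-1}$. We assign its left third to $z$ and its right third to $z'$, and we denote its closed middle third by $R_e$.

For each $z$, join one of its cubes to each of the other pieces assigned to $z$ by a polygonal arc in $\Omega$. The complement in $\Omega$ of the cubes and boxes is connected. So we can take arcs which meet the cubes and boxes only at their endpoints, these being distinct and outside the sets $R_e$. Since $N\ge3$, a small perturbation of the inner vertices makes the arcs pairwise disjoint.

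Let $O_z$ be the union of the interiors of the pieces assigned to $z$ and of a thin open neighbourhood of its arcs. The sets $O_z$ are open and connected, their closures are disjoint compact subsets of $\Omega$, and (i) holds. Moreover, near $R_e$ the set $O$ consists only of the two open outer thirds of the box.

Put $U_i=z_i$ in $\overline{O_z}$, and $U_i=z_i+(z_i'-z_i)x_1/\ell$ in $R_e$ for $e=(z,z')$. This function is locally Lipschitz on a compact set, hence Lipschitz. By extension, truncation and multiplication by a cut-off, we obtain a Lipschitz function with compact support in $\Omega$ which satisfies (ii).

Observe that any $\psi\in V_0$ is absolutely continuous on almost every segment crossing $R_e$ in the direction $e_1$, with values $\psi(z)$ at $x_1=0$ and $\psi(z')$ at $x_1=\ell$.

\medskip
\noindent{\bf Step 2}. {\it The edges.} To an edge $e$ with data $(z,z',g)$ we associate the field
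$$\chi_{R_e}\,\ell^{1-N}g(\ell\xi_1)\,e_1\qquad\hbox{if }\tau=1,2,$$
and the field
$$\chi_{R_e}\,c\,\ell^{p-N}|\xi|^{p-2}\xi\qquad\hbox{if }\tau=3\hbox{ and }g(r)=c|r|^{p-2}r.$$
In both cases, its contribution to the left hand side of \eqref{flux}, for $U=U_i$, is
$$\ell^{1-N}g(z_i'-z_i)\int_{R_e}\partial_1\psi\,dx=g(z_i'-z_i)\big(\psi(z')-\psi(z)\big).$$
The first field is the gradient of a convex function of $\xi$. Summing over the edges completes the proof for $\tau=2,3$.

\medskip
\noindent{\bf Step 3}. {\it The cycles.} Let $\tau=1$ and consider a cycle with coefficient $\beta$. We draw a closed polygonal curve as follows. For each step $e=(z,z')$ of the cycle, it runs along the axis of the box, from the centre of the left third to the centre of the right third. It then continues inside $O_{z'}$ to the centre of the left third of the next box.

Let $b$ be $\beta$ times the convolution of the unit tangent measure of this curve with a nonnegative mollifier. Then $b$ is smooth and $\dive b=0$. If the radius of the mollifier is small, $b$ is supported in the union of $O$ and of the cubes $R_e$ of this cycle, and in each of these cubes
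$$b=\beta\rho(x')\,e_1,\qquad\rho\ge0,\qquad\int_{[0,\ell]^{N-1}}\rho\,dx'=1.$$

Let $W$ be the Newtonian potential with $\Delta W=b$. Then $\dive W=0$. The matrix $B_{jk}=\partial_kW_j-\partial_jW_k$ is smooth and skew-symmetric, and $\sum_j\partial_jB_{jk}=-b_k$. Hence $-\dive(B\nabla U_i)=b\cdot\nabla U_i$ in the sense of distributions. Since $U_i$ has compact support,
$$\int_\Omega B\nabla U_i\cdot\nabla\psi\,dx=\int_\Omega\psi\,b\cdot\nabla U_i\,dx\qquad\hbox{for }\psi\in V_0.$$
To the cycle we associate the matrix
$$B+\beta\sum_e\chi_{R_e}\,x_1\rho(x')\,e_1\otimes e_1,$$
where $e$ runs over its steps and each term is written in the coordinates of its own box. As $\nabla U_i=0$ in $O$, the corresponding linear field contributes to \eqref{flux} the amount
$$\sum_{e=(z,z')}\beta\,\frac{z_i'-z_i}{\ell}\int_{R_e}\rho(x')\,(\psi+x_1\partial_1\psi)\,dx=\sum_{e=(z,z')}\beta\,(z_i'-z_i)\,\psi(z').$$
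Here we used $\psi+x_1\partial_1\psi=\partial_1(x_1\psi)$. This is the required contribution of the cycle.

Let $H(x)$ be the sum of these matrices over all the cycles. It is bounded and $H(x)\xi\cdot\xi\ge0$. We truncate the field $H(x)\xi$, whose growth is too fast when $p<2$. Let $R>0$ bound all the $|\nabla U_i|$, and take $\zeta\in C_c^\infty(\R^N)$ with $\zeta=1$ for $|\xi|\le2R$. Let $\gamma(\xi)=h(|\xi|)$, where $h\in C^2$ vanishes on $[0,R]$, $h''>0$ on $(R,\infty)$ and $h'$ is bounded. Then $\gamma$ is convex, and $D^2\gamma$ is uniformly positive definite on ${\rm supp}\,\zeta\cap\{|\xi|\ge2R\}$. Therefore, for large $K$, the bounded field
$$\zeta(\xi)H(x)\xi+K\,D\gamma(\xi)$$
is monotone in $\xi$. It equals $H(x)\xi$ for $|\xi|\le R$. Adding it to the fields of Step 2, we obtain $\a_0$.
\end{proof}

\subsection{The closure theorems}

\begin{theorem}\label{main}
Let Assumption~\ref{as} hold, with $\tau\in\{1,2,3\}$ in {\rm (L)} and $\tau\in\{2,3\}$ in {\rm (NL)}. A maximal monotone operator $\A$ in $L^2(\Omega,\nu)$, with $0\in\A0$, is a limit of Leray--Lions operators of type $\tau$ if, and only if, it satisfies $(C_\tau)$.
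\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{necessary}. Assume that $\A$ satisfies $(C_\tau)$.

\medskip
\noindent{\bf Step 1}. Let $f_1,\dots,f_n\in L^2(\Omega,\nu)$ and $\e>0$. Put $u_i=(I+\A)^{-1}f_i$ and $v_i=f_i-u_i$. We claim that there is a field $\a$ of type $\tau$ with
\begin{equation}\label{goal}
\|(I+\A_\a)^{-1}f_i-u_i\|_{L^1}\le7\e,\qquad i=1,\dots,n.
\end{equation}
By $(C_\tau)$, Lemma~\ref{network} applies to $u=(u_i)$ and $v=(v_i)$. It provides $S$, $\{\Omega_z\}$ and $\sigma$. We then apply Lemma~\ref{real}, with $\delta$ so small that
$$\int_D(\|u\|+\|v\|+L)\,d\nu\le\e.$$
The sets $\Omega\setminus O$, $O_z\setminus\Omega_z$ and $\Omega_z\setminus O_z$ are contained in $D$. In $\Omega_z\cap O_z$ we have $U_i=z_i$ and $f_i-U_i=v_i+(u_i-z_i)$. Hence \eqref{approx} gives $\|U_i-u_i\|_{L^1}\le2\e$, and also
\begin{align*}
&\sum_{z\in S}\Big|\sigma_i(z)-\int_{O_z}(f_i-U_i)\,d\nu\Big|+\int_{\Omega\setminus O}|f_i-U_i|\,d\nu\\
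&\qquad\le2\e+\int_D\big(|f_i-U_i|+|v_i|\big)\,d\nu\le4\e.
\end{align*}
By Lemma~\ref{stab}, \eqref{goal} holds for $\a=\a_{\eta,M}$ if we take first $\eta$ small and then $M$ large.

\medskip
\noindent{\bf Step 2}. Let $(f_i)$ be a dense sequence in $L^2(\Omega,\nu)$. Step 1, with $n=k$ and $\e=1/k$, gives operators of type $\tau$ whose resolvents $J^k$ satisfy $J^kf_i\to(I+\A)^{-1}f_i$ in $L^1(\Omega,\nu)$ for each $i$.

Let $t>0$. We test the equation for $w=J^kf_i$ with $(|w|-t)^+{\rm sign}(w)$ and use \eqref{chain} to obtain
$$\|(|J^kf_i|-t)^+\|_{L^2}\le\|(|f_i|-t)^+\|_{L^2}.$$
Thus $(|J^kf_i|^2)_k$ is uniformly integrable, and the convergence holds in $L^2(\Omega,\nu)$. Since resolvents are nonexpansive, it extends to every $f\in L^2(\Omega,\nu)$.
\end{proof}

In particular, the closures of types 1 and 2 do not depend on $p$.

We now turn to energies. We call $T:\R^n\to\R^n$ a {\it contraction of type 2} if it is a complete contraction, and a {\it contraction of type 3} if it is nonexpansive for the $\ell^p$ norm. Observe that
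\begin{equation}\label{res}
(I+\lambda F)^{-1}\ \hbox{ is a contraction of type }\tau\qquad\hbox{for }F\in\F_\tau^n,\ \lambda>0,\ \tau=2,3.
\end{equation}
Indeed, $I+\lambda F$ is onto by Brouwer's theorem, since $F$ is bounded and continuous. If $j\in\mathcal J$ and $j'\in\G_\tau$, then convexity and \eqref{two} give
$$\sum_ij\big(z_i'-z_i+\lambda(F_i(z')-F_i(z))\big)\ge\sum_ij(z_i'-z_i).$$
Finally, every element of $\mathcal J$ is a pointwise limit of functions $j\in\mathcal J$ with $j'\in\G_2$.

\begin{theorem}\label{energies}
Let Assumption~\ref{as} hold and let $\tau\in\{2,3\}$. For a lower semicontinuous functional $\E:L^2(\Omega,\nu)\to[0,+\infty]$ with $\E(0)=0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\E$ is a Mosco limit of energies of type $\tau$.
\item[(b)] $\E$ is a $\Gamma$-limit of energies of type $\tau$.
\item[(c)] For every $n$, every contraction $T:\R^n\to\R^n$ of type $\tau$ and all $u_i\in L^2(\Omega,\nu)$,
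\begin{equation}\label{contr}
\sum_{i=1}^n\E\big(T_i(u_1,\dots,u_n)\big)\le\sum_{i=1}^n\E(u_i).
\end{equation}
\item[(d)] $\E$ is convex and $\partial\E$ satisfies $(C_\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Moreover, (d) implies (a) by Theorems~\ref{main} and~\ref{att}.

Let us see that (b) implies (c). Since $T$ is Lipschitz, it acts continuously on $L^2(\Omega,\nu)^n$. Applying it to recovery sequences of the $u_i$, we find that \eqref{contr} passes to $\Gamma$-limits. So it suffices to prove \eqref{contr} for an energy of type $\tau$ and for $u_i\in V$. In (NL) the inequality holds between the integrands, by the definition of a contraction.

In (L) we may assume that $T$ is smooth. Indeed, its mollifications are contractions of the same type by Jensen's inequality, and the energy is lower semicontinuous. Each $P=DT(z)$ is then a linear contraction of type $\tau$, being the limit of the contractions $(T(z+t\,\cdot)-T(z))/t$.
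\begin{itemize}
\item If $\tau=2$, we test $P$ on $e_l$ with $j(r)=r^-$ and $j(r)=|r|$, and on ${\bf 1}$ with $j(r)=(r-1)^+$. This shows that $P$ is doubly substochastic, and \eqref{jensen} applies.
\item If $\tau=3$, we apply $P$ to $(\xi_l\cdot e)_l$ and integrate over $e\in S^{N-1}$. This gives $\sum_i|\sum_lP_{il}\xi_l|^p\le\sum_l|\xi_l|^p$.
\end{itemize}
In both cases \eqref{contr} follows from the chain rule.

Finally, assume (c). The contraction $T(z_1,z_2)=\frac12(z_1+z_2,z_1+z_2)$ shows that $\E$ is midpoint convex. Being lower semicontinuous, it is convex. Let $(u_i,v_i)\in\partial\E$, $F\in\F_\tau^n$ and $T=(I+\lambda F)^{-1}$. By \eqref{res} and \eqref{contr},
$$0\ge\sum_i\big(\E(T_i(u))-\E(u_i)\big)\ge\int_\Omega v\cdot(T(u)-u)\,d\nu=-\lambda\int_\Omega v\cdot F(T(u))\,d\nu.$$
Dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain \eqref{star}. Thus (d) holds.
\end{proof}

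Condition (c) does not involve the gradient. Therefore, on a bounded domain of $\R^N$ with $N\ge3$, local energies and double integrals of the same type have the same closure.

\section{Particular cases}

We first identify some familiar problems as limits of \eqref{model}. We then exhibit completely accretive operators which are not limits.

\subsection{Nonlocal Neumann problems}
Let $X\supset\Omega$ be a measurable space and $\gamma$ a measure on $X\times X$. Let $j:X\times X\times\R\to\R$ be measurable, with $j(x,y,\cdot)\in\mathcal J$. Let $\E$ be the lower semicontinuous envelope in $L^2(\Omega,\nu)$ of
\begin{equation}\label{trace}
u\mapsto\inf\Big\{\int_{X\times X}j\big(x,y,\overline u(y)-\overline u(x)\big)\,d\gamma\ :\ \overline u:X\to\R\hbox{ measurable},\ \overline u=u\hbox{ a.e. in }\Omega\Big\}.
\end{equation}
This covers the energies of the two homogeneous Neumann problems of \cite{MST}, as well as \eqref{bdm}. It also covers the fractional $p$-Laplacian with the Neumann condition of \cite{DRV}, for which $\gamma=|x-y|^{-N-sp}\,dx\,dy$ is restricted to $\R^{2N}\setminus(\R^N\setminus\Omega)^2$.

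\begin{theorem}
In {\rm (L)}, the operator $\partial\E$ is a limit of operators $-\dive\a_k(x,\nabla u)$ of type 2 with classical Neumann boundary conditions. If $j(x,y,r)=|r|^p$, one can take $\a_k(x,\xi)=w_k(x)|\xi|^{p-2}\xi$.
\end{theorem}

\begin{proof}
If $\overline u_l$ extends $u_l$ for each $l$, then $T_i(\overline u_1,\dots,\overline u_n)$ extends $T_i(u_1,\dots,u_n)$. Hence \eqref{trace} satisfies \eqref{contr} for the relevant type, and so does its envelope. Now apply Theorem~\ref{energies}.
\end{proof}

\subsection{Linear semigroups and $p$-energies}

\begin{theorem}
In {\rm (L)}, let $-\A$ generate a linear $C_0$-semigroup of contractions in $L^2(\Omega)$ which preserves positivity, constants and integrals. Then $\A$ is a limit of Leray--Lions operators.
\end{theorem}

\begin{proof}
The resolvent $J_\lambda$ has the same three properties. A Lipschitz convex function $\Theta$ is a countable supremum of affine functions. Therefore
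$$\Theta(J_\lambda f_1,\dots,J_\lambda f_n)\le J_\lambda\big(\Theta(f_1,\dots,f_n)\big).$$
Integrating, we get \eqref{multi}, and Theorem~\ref{main} applies.
\end{proof}

No symmetry is needed here. For instance, transport along a measure preserving flow is included.

\begin{remark}
Let $\E$ satisfy the conditions of Theorem~\ref{energies} with $\tau=3$. Let $0<q_1\le p\le q_2\le\infty$, and let $T:(\R^n,\ell^{q_1})\to(\R^s,\ell^{q_2})$ be nonexpansive. Then
$$\big\|\big(\E(T_l(u))^{1/p}\big)_l\big\|_{\ell^{q_2}}\le\big\|\big(\E(u_i)^{1/p}\big)_i\big\|_{\ell^{q_1}}.$$
Indeed, this holds for double integrals by two applications of Minkowski's inequality, and it passes to $\Gamma$-limits. It is the generalized $p$-contraction property of \cite{KS}. So, for lower semicontinuous functionals which vanish at $0$ and are invariant under the addition of constants, that property follows from its case $q_1=q_2=p$ and characterizes the limits of weighted $p$-energies.
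\end{remark}

\subsection{Completely accretive operators outside the closure}
We call a maximal monotone operator {\it conservative} if its resolvents fix $0$, preserve integrals and commute with the addition of constants. Every limit of Leray--Lions operators is conservative and completely accretive. We now see that the converse fails, both for energies and for operators.

The set function $\kappa$ and the map $G$ below are versions of those used in \cite{ZCJ} to show that some submodular functions cannot be expressed by graph cuts. For $I\subset\{1,2,3,4\}$, let $\kappa(I)=0$ if $I$ is empty or full, $\kappa(\{3,4\})=2$, and $\kappa(I)=1$ otherwise. Then
$$\kappa(I\cup I')+\kappa(I\cap I')\le\kappa(I)+\kappa(I').$$
This is trivial for nested sets. For other pairs the right hand side is at least $2$, and if the union or the intersection is $\{3,4\}$, then the other one is empty or full. For $r\in\R^4$, define
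$$\theta(r):=\int_\R\kappa(\{l:r_l>t\})\,dt=\max_lr_l-\min_lr_l+\big(r_3\wedge r_4-r_1\vee r_2\big)^+.$$
This function is Lipschitz and satisfies
$$\theta(r\vee r')+\theta(r\wedge r')\le\theta(r)+\theta(r')\qquad\hbox{and}\qquad\theta(r+c{\bf 1})=\theta(r).$$
Hence the Hessians of its mollifications $\theta_\e$ have nonpositive off-diagonal entries and zero row sums. By Lemma~\ref{matrix},
\begin{equation}\label{theta}
D\theta_\e\in\F_1^4.
\end{equation}
In particular, $\theta$ is convex.

Split $\Omega$ into sets $\Omega_1,\dots,\Omega_4$ of equal measure. Let $\E_*(u)=\theta(r)$ if $u=\sum_lr_l\chi_{\Omega_l}$, and $\E_*(u)=+\infty$ otherwise.

\begin{theorem}\label{ex1}
The operator $\partial\E_*$ is conservative and completely accretive, but $\E_*$ is not a $\Gamma$-limit of energies of type 2.
\end{theorem}

\begin{proof}
The resolvent of $\partial\E_*$ consists in taking the means over the sets $\Omega_l$ and then applying a resolvent of $\partial\theta$. The latter is the limit of the resolvents of $D\theta_\e$, so it is a complete contraction by \eqref{theta} and \eqref{res}. The operator is conservative because $\theta\ge0=\theta(0)$ and $\theta(r+c{\bf 1})=\theta(r)$.

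For $I\subset\{1,\dots,5\}$, put $G(I)=\{1,\dots,\#I\}$, with the following exceptions:
$$\begin{array}{lll}
\{3\},\{5\}\mapsto\{2\},&\{2,4\}\mapsto\{1,3\},&\{3,5\}\mapsto\{2,3\},\\[3pt]
\{1,2,3\}\mapsto\{1,2,4\},&\{1,4,5\}\mapsto\{1,2,5\},&\{1,2,4,5\},\{1,3,4,5\}\mapsto\{1,2,3,5\}.
\end{array}$$
The map $G$ preserves cardinality. Checking sets of consecutive sizes shows that it also preserves inclusion. Define
$$T_i(z)=\max_{I:\,i\in G(I)}\ \min_{l\in I}z_l,\qquad z\in\R^5,$$
so that $T(\chi_I)=\chi_{G(I)}$. Since $G$ maps maximal chains to maximal chains, $T$ is a permutation of the coordinates on each of the regions where their order is fixed. It is also continuous. Therefore $T(z')-T(z)=P(z'-z)$ for some average $P$ of permutation matrices, and $T$ is a complete contraction by \eqref{jensen}.

Let $u:\Omega\to\R^5$ take on $\Omega_1,\dots,\Omega_4$ the values $\chi_I$ with $I=\{1,2,3\}$, $\{1,4,5\}$, $\{2,4\}$, $\{3,5\}$, respectively. The components of $u$ are the characteristic functions of the unions of the $\Omega_l$ with $l$ in
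$$\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3\},\quad\{2,4\}.$$
Those of $T(u)$ correspond to
$$\{1,2,3\},\quad\{1,2,4\},\quad\{3,4\},\quad\{1\},\quad\{2\}.$$
Thus $\sum_i\E_*(T_i(u))=6>5=\sum_i\E_*(u_i)$, and \eqref{contr} fails.
\end{proof}

The second example is obtained by exchanging the roles of the operator and of the test field.

\begin{theorem}\label{ex2}
In {\rm (L)}, there is a conservative, completely accretive, maximal monotone operator which is not a limit of Leray--Lions operators.
\end{theorem}

\begin{proof}
By Theorems~\ref{ex1} and~\ref{energies}, $\partial\E_*$ does not satisfy $(C_2)$. So \eqref{star} fails for some $(u_i,v_i)\in\partial\E_*$, $1\le i\le n$, and some smooth $F\in\F_2^n$. Let $r_{il}$ be the value of $u_i$ on $\Omega_l$, and let $w_{il}=\int_{\Omega_l}v_i\,d\nu$. Then $(w_{il})_l\in\partial\theta((r_{il})_l)$ and
\begin{equation}\label{neg}
\sum_{i=1}^n\sum_{l=1}^4w_{il}\,F_i(r_{1l},\dots,r_{nl})<0.
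\end{equation}
Since $\sum_lw_{il}=0$, we may assume that $F(0)=0$.

Define $\widehat F$ on $\R^{n+1}$ by
$$\widehat F_i(z_0,\dots,z_n)=F_i(z_1-z_0,\dots,z_n-z_0)\quad(1\le i\le n),\qquad\widehat F_0=-\sum_{i=1}^n\widehat F_i.$$
As $DF$ is admissible, $D\widehat F$ has nonpositive off-diagonal entries and zero row and column sums. Hence $\widehat F\in\F_2^{n+1}$, and $R_\lambda=(I+\lambda\widehat F)^{-1}$ is a complete contraction. It fixes $0$, preserves the sum of the coordinates and commutes with the addition of constants.

Split $\Omega$ into sets $X_0,\dots,X_n$ of equal measure. Let $\A$ consist of the pairs $(u,v)$ such that $u=\sum_iz_i\chi_{X_i}$ and $v\in L^2(\Omega)$ has mean $\widehat F_i(z)$ over each $X_i$. Its resolvent takes the means over the $X_i$ and applies $R_\lambda$. So $\A$ is completely accretive, maximal monotone and conservative.

Suppose that $\A$ were a limit of Leray--Lions operators. By Proposition~\ref{necessary} and \eqref{theta}, inequality \eqref{multi} would hold for $\Theta=\theta_\e$, and hence for $\Theta=\theta$. We apply it to the four step functions with values $z^l=(0,r_{1l},\dots,r_{nl})$. Dropping the nonnegative term with $i=0$ on the left, we obtain
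$$\sum_{i=1}^n\theta\big(((R_\lambda z^l)_i)_l\big)\le\sum_{i=1}^n\theta\big((r_{il})_l\big).$$
The subgradient inequality then gives
$$\sum_{i=1}^n\sum_{l=1}^4w_{il}\big(r_{il}-(R_\lambda z^l)_i\big)\ge0.$$
Since $(z-R_\lambda z)/\lambda\to\widehat F(z)$ as $\lambda\downarrow0$, this contradicts \eqref{neg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Attouch} H. Attouch, {\it Variational Convergence for Functions and Operators}, Pitman, Boston, 1984.

\bibitem{Ball} K. Ball, Markov chains, Riesz transforms and Lipschitz maps, {\it Geom. Funct. Anal.} {\bf 2} (1992), 137--172.

\bibitem{BB} M. Bellieud and G. Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 26} (1998), 407--436.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Completely accretive operators, in {\it Semigroup Theory and Evolution Equations (Delft, 1989)}, Dekker, New York, 1991, 41--75.

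\bibitem{BDM} A. Braides and G. Dal Maso, Validity and failure of the integral representation of $\Gamma$-limits of convex non-local functionals, {\it J. Funct. Anal.} {\bf 286} (2024).

\bibitem{Brezis} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CS} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, {\it Math. Models Methods Appl. Sci.} {\bf 12} (2002), 1153--1176.

\bibitem{CDD} V. Chiad\`o Piat, G. Dal Maso and A. Defranceschi, $G$-convergence of monotone operators, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7} (1990), 123--160.

\bibitem{CG} F. Cipriani and G. Grillo, Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces, {\it J. Reine Angew. Math.} {\bf 562} (2003), 201--235.

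\bibitem{CCJ} D. A. Cohen, M. C. Cooper and P. G. Jeavons, An algebraic characterisation of complexity for valued constraints, in {\it Principles and Practice of Constraint Programming (CP 2006)}, Lecture Notes in Comput. Sci. 4204, Springer, 2006, 107--121.

\bibitem{DRV} S. Dipierro, X. Ros-Oton and E. Valdinoci, Nonlocal problems with Neumann boundary conditions, {\it Rev. Mat. Iberoam.} {\bf 33} (2017), 377--416.

\bibitem{KS} N. Kajino and R. Shimizu, Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets, preprint, 2024.

\bibitem{MM} K. Makarychev and Y. Makarychev, Metric extension operators, vertex sparsifiers and Lipschitz extendability, {\it Israel J. Math.} {\bf 212} (2016), 913--959.

\bibitem{MST} J. M. Maz\'on, M. Solera and J. Toledo, Evolution problems of Leray--Lions type with nonhomogeneous Neumann boundary conditions in metric random walk spaces, {\it Nonlinear Anal.} {\bf 197} (2020), 111813.

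\bibitem{Mosco} U. Mosco, Composite media and asymptotic Dirichlet forms, {\it J. Funct. Anal.} {\bf 123} (1994), 368--421.

\bibitem{ZCJ} S. \v Zivn\'y, D. A. Cohen and P. G. Jeavons, The expressive power of binary submodular functions, {\it Discrete Appl. Math.} {\bf 157} (2009), 3347--3358.

\end{thebibliography}

\end{document}
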